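\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ac}[1]{\overline{\mathcal{C}(#1)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}

\begin{document}
\title{Co-reflections for acyclic classes of groups and spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that every class of groups closed under colimits and extensions is co-reflective, whether or not it has a generator, and we identify the co-reflection as a universal central extension. The corresponding assertion for spaces, with homotopy colimits and fibrations, turns out to be equivalent to Vop\v{e}nka's principle. We also show that the acyclic cover of a group need not map onto its radical.
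\end{abstract}

\section{Introduction}

A torsion class of modules is always co-reflective, because the co-reflection of a module can be found among its submodules. For a class that is closed under colimits but not under quotients there is no obvious bound on the size of a co-reflection, and two ways around this are in common use. One is to produce a generator of the class. The other is to assume Vop\v{e}nka's principle, a strong large cardinal axiom which provides generators for all such classes at once \cite[Chapter 6]{AR94}.

In Homotopy Theory the problem arises for the classes studied by Bousfield, Farjoun and Chach\'olski \cite{Bou94,F96,Cha96}. A class of spaces is \emph{closed} if it is stable under pointed homotopy colimits, and \emph{acyclic} if it is also stable under extensions by fibrations. Chach\'olski, Parent and Stanley \cite{CPS04} proved that the acyclic class generated by a space has a single generator as a closed class. For arbitrary classes, co-reflections have been constructed under Vop\v{e}nka's principle by Chorny \cite{Cho07}; see \cite{CGR14} for the stable case.

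The same notions make sense for groups. Write $\C(A)$ and $\ac{A}$ for the closed class and the acyclic class generated by a group $A$. Rodr\'iguez and Scherer \cite{RS01} constructed and described the co-reflection $D_A$ onto $\ac A$ when $A$ has a two-dimensional Moore space. Flores and Rodr\'iguez \cite{FR21} showed that $\ac A$ is always of the form $\C(B)$, so that $D_A$ exists for every $A$. Our first result removes the need for a generator, and describes the co-reflection in all cases.

\medskip
\noindent\textbf{Theorem \ref{groups}.} {\it In ZFC, every acyclic class $\C$ of groups is co-reflective. The co-reflection of $G$ is a central extension of the subgroup $S_\C G$ generated by the images of the members of $\C$. It is initial among the central extensions of $S_\C G$ whose kernel $K$ satisfies $H^1(A;K)=H^2(A;K)=0$ for all $A\in\C$, and it has at most $|G|^{\aleph_0}$ elements.}
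\medskip

In view of the parallel between \cite{CPS04} and \cite{FR21}, one might expect the same for spaces. Our main theorem shows that the two theories part here, and determines the exact strength of the topological statement.

\medskip
\noindent\textbf{Theorem \ref{main}.} {\it The following are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every acyclic class of spaces is co-reflective.
\item Every closed class of spaces is co-reflective.
\item Every closed class of groups is co-reflective.
\item Every acyclic class of groups is singly-generated.
\end{enumerate}}

The implications starting at (1) are known or standard, and those from (4) and (5) to (1) follow quickly from an embedding theorem of Prze\'zdziecki \cite{Pr14}. They show that extensions cannot be omitted from Theorem \ref{groups}, and that this theorem cannot be proved in ZFC by finding a generator. The substantial implication is $(2)\Rightarrow(1)$. We prove it by constructing a generic diagram of ten spaces, which allows us to transport both $\Hom$ and $\Ext$ from vector spaces with nine subspaces to homotopy theory. The construction also gives, in ZFC, a simply connected space with finite homotopy groups whose nullifications are arbitrarily large (Corollary \ref{large}).

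We also revisit the comparison of classes in \cite{FR21}. It is stated there that $D_AG$ always maps onto the $A$-radical of $G$, and that $\C(B)=\ac B$ forces the $B$-socle and the $B$-radical to agree. Proposition \ref{notonto} gives counterexamples to both statements; the generation theorem of that paper is not affected. Proposition \ref{abelian} answers the question about abelian groups raised in its introduction.

Statements that quantify over classes are understood in von Neumann--Bernays--G\"odel set theory with global choice, which is conservative over ZFC. The proof of Theorem \ref{groups} applies word for word in ZFC to each definable class.

\section{Co-reflections}

\subsection{Classes of groups and spaces}

Spaces are pointed, connected and considered up to weak equivalence. We write $BG$ for $K(G,1)$. Coefficients in group cohomology carry the trivial action.

\begin{definition}
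A class of groups is \emph{closed} if it is stable under isomorphisms and all colimits (the direct limits of \cite{FR21}). It is \emph{acyclic} if it is moreover stable under extensions. A class of spaces is \emph{closed} if it is stable under weak equivalences and pointed homotopy colimits. It is \emph{acyclic} if it moreover contains the total space of a fibration whenever it contains the fibre and the base.
\end{definition}

In both settings, $\C(A)$ and $\ac A$ denote the smallest closed class and the smallest acyclic class containing $A$. Such classes are called \emph{singly-generated}. Closed classes are stable under retracts.

A homomorphism $C\to G$ is an \emph{$A$-equivalence} if $\Hom(A,C)\to\Hom(A,G)$ is bijective. For spaces one asks for a weak equivalence on $\map_*(A,-)$. An $A$-equivalence is an $A'$-equivalence for every $A'\in\C(A)$. A \emph{co-reflection} of $G$ in a class $\C$ is a morphism $C\to G$ with $C\in\C$ which is an $A$-equivalence for all $A\in\C$. The class is \emph{co-reflective} if every object has a co-reflection. The classes $\C(A)$ are co-reflective, by \cite[Chapter 2]{F96} for spaces and by \cite{RS01} for groups.

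The \emph{socle} $S_AG$ is the subgroup generated by the images of all homomorphisms $A\to G$. The \emph{radical} $T_AG$ is the smallest normal subgroup with $\Hom(A,G/T_AG)$ trivial.

\subsection{Nullification}

A space $Y$ is \emph{$W$-null} if $\map_*(W,Y)\simeq *$. Let $X\to P_WX$ be the universal map to a $W$-null space.

\begin{theorem}[Farjoun {\cite[1.H]{F96}}, Chach\'olski \cite{Cha96}]\label{null}
A space $Z$ belongs to $\ac W$ if and only if $P_WZ\simeq *$, that is, if and only if $\map_*(Z,Y)\simeq *$ for every $W$-null space $Y$. The homotopy fibre of $X\to P_WX$ belongs to $\ac W$.
\end{theorem}

\subsection{Rigid families}

A \emph{graph} is a set with a binary relation. A family $(\Delta_\alpha)_{\alpha\in I}$ of graphs is \emph{rigid} if the only morphisms $\Delta_\alpha\to\Delta_\beta$ are the identities, with $\alpha=\beta$. Arbitrarily large rigid sets of graphs exist in ZFC (\cite{VPH65}; see also \cite{Pr14}). \emph{Vop\v{e}nka's principle} asserts that no rigid family is indexed by a proper class.

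\begin{theorem}[Prze\'zdziecki \cite{Pr14}, G\"obel--Prze\'zdziecki \cite{GP14}]\label{embedding}
Consider either the category of abelian groups, with $\Lambda=\Z$, or the category of $\Fp$-vector spaces with four distinguished subspaces, with $\Lambda=\Fp$. There is a functor $\mathsf G$ from graphs to this category which induces isomorphisms
$$\Lambda[\Hom(\Delta,\Delta')]\cong\Hom(\mathsf G\Delta,\mathsf G\Delta').$$
\end{theorem}

\section{Acyclic classes of groups}

\subsection{The acyclic cover}

Fix a group $A$ and put $W=BA\vee S^3$. A space is $W$-null if and only if it is $BA$-null and its homotopy groups vanish above degree two. The space $W$ will take the place of the Moore space in \cite{RS01}. Note that $\pi_1$ carries pointed homotopy colimits to colimits of groups, because $\map_*(Z,BH)\simeq\Hom(\pi_1Z,H)$.

\begin{proposition}\label{dictionary}
If $G\in\ac A$, then $BG\in\ac W$. If $Z\in\ac W$, then $\pi_1Z\in\ac A$.
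\end{proposition}

\begin{proof}
The class of groups $G$ with $BG\in\ac W$ contains $A$ and is stable under extensions. Let $G$ be the colimit of a diagram of groups $G_i$ in this class, and let $Z$ be the pointed homotopy colimit of the $BG_i$. Then $Z\in\ac W$, and $BG$ is obtained from $Z$ by attaching cells of dimension at least three. If $Y$ is $W$-null, the homotopy fibre of
$$\map_*(BG,Y)\longrightarrow\map_*(Z,Y)\simeq *$$
is therefore empty or contractible. It is not empty, so $BG\in\ac W$. This proves the first assertion.

For the second, let $\mathcal D$ be the class of spaces $Z$ with the following property: for every fibration $E_0\to E\to Z$ with $E_0$ connected and $\pi_1E_0\in\ac A$, we have $\pi_1E\in\ac A$. The homotopy exact sequence shows that $BA$ and $S^3$ lie in $\mathcal D$. Let $Z'\to Z\to Z''$ be a fibration with $Z',Z''\in\mathcal D$. The fibre of $E\to Z''$ is the restriction of $E$ to $Z'$, so two applications of the property give $Z\in\mathcal D$.

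Now let $Z$ be the pointed homotopy colimit of spaces $Z_i\in\mathcal D$. Adjoin an initial object, with value $*$, to the diagram. The indexing category becomes contractible, so pointed and unpointed homotopy colimits over it agree. Homotopy colimits are stable under pull-back, and hence $E$ is the homotopy colimit of its pull-backs $E_i$ to the $Z_i$. This diagram has the value $E_0$ at the initial object, and a base point of $E_0$ makes it pointed. Thus $\pi_1E$ is a colimit of groups in $\ac A$.

So $\mathcal D$ is an acyclic class containing $W$. Taking $E=Z$ finishes the proof.
\end{proof}

Let $\K_A$ be the class of abelian groups $K$ with $H^1(A;K)=H^2(A;K)=0$. This condition says that $K(K,2)$ is $W$-null. By Proposition \ref{dictionary},
\begin{equation}\label{KA}
\K_A\subseteq\K_H\qquad\text{for every }H\in\ac A.
\end{equation}

\begin{theorem}\label{cover}
For every group $G$, the homotopy fibre of $BG\to P_WBG$ is aspherical, and its fundamental group is the co-reflection $D_AG$ of $G$ in $\ac A$. The kernel of $D_AG\to G$ is central and belongs to $\K_A$.
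\end{theorem}

\begin{proof}
Put $Y=P_WBG$, and let $D$ be the fundamental group of the fibre. The fibre is aspherical because $\pi_nY=0$ for $n\geq3$. We have $D\in\ac A$ by Theorem \ref{null} and Proposition \ref{dictionary}. For $H\in\ac A$ the space $\map_*(BH,Y)$ is contractible, so $\Hom(H,D)\cong\Hom(H,G)$.

The kernel of $D\to G$ is $\pi_2Y$, which is central because it is the image of a boundary map. Finally, $K(\pi_2Y,2)$ is the universal cover of $Y$. Hence $\map_*(BA,K(\pi_2Y,2))$ is a non-empty union of components of $\map_*(BA,Y)\simeq *$, and $\pi_2Y\in\K_A$.
\end{proof}

\begin{remark}\label{generator}
By \cite{CPS04} there is a space $Z$ with $\ac W=\C(Z)$. Proposition \ref{dictionary} gives $\ac A=\C(\pi_1Z)$, which recovers the main theorem of \cite{FR21}.
\end{remark}

\subsection{Classes without a generator}

We now bound the size of $D_AG$ independently of $A$.

\begin{lemma}\label{small}
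Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, and let $K\in\K_A$. Every subset of $K$ with at most $\kappa$ elements lies in a subgroup $K'\in\K_A$ with $|K'|\leq\kappa$.
\end{lemma}

\begin{proof}
By universal coefficients, $K\in\K_A$ if and only if
$$\Hom(H_2A,K)=0\qquad\text{and}\qquad\Hom(H_1A,K)=\Ext(H_1A,K)=0.$$
The first condition passes to subgroups. Every localizing subcategory of the derived category of $\Z$ is generated by a set of prime fields \cite[Theorem 2.8]{Nee92}. In the second condition we may therefore replace $H_1A$ by a countable group $H$ that depends only on $A$. Write $H=F_0/F_1$ with $F_0$ countable and free abelian. The condition then says that every homomorphism $F_1\to K$ extends uniquely to $F_0$.

Start with the subgroup generated by the given subset. Enlarge it by the images of the extensions of all homomorphisms from $F_1$ into it. Repeat this $\omega_1$ times, taking unions at limit ordinals. The resulting subgroup $K'$ has at most $\kappa^{\aleph_0}=\kappa$ elements. Every homomorphism $F_1\to K'$ lands in some stage, so its unique extension to $F_0$ lands in $K'$.
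\end{proof}

\begin{proposition}\label{bound}
For all groups $A$ and $G$ we have $|D_AG|\leq|G|^{\aleph_0}$.
\end{proposition}

\begin{proof}
We may assume that $G$ is non-trivial. Put $\kappa=|G|^{\aleph_0}$ and $D=D_AG$. Let $S$ and $K$ be the image and the kernel of $D\to G$. Choose a set-theoretic section $\sigma:S\to D$ with $\sigma(1)=1$. By Lemma \ref{small}, its cocycle takes values in a subgroup $K'\in\K_A$ of $K$ with $|K'|\leq\kappa$. Then $D'=K'\sigma(S)$ is a subgroup of $D$ and a central extension of $S$ by $K'$.

By (\ref{KA}) we have $H^2(D;K')=0$, so $D\to S$ lifts to $D'$. The composite $D\to D'\subseteq D$ is an endomorphism over $G$ of the co-reflection, and so it is the identity. Hence $D=D'$.
\end{proof}

\begin{theorem}\label{groups}
Every acyclic class $\C$ of groups is co-reflective. The co-reflection of $G$ is initial among the central extensions of $S_\C G$ with kernel in $\bigcap_{A\in\C}\K_A$, and it has at most $|G|^{\aleph_0}$ elements.
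\end{theorem}

\begin{proof}
Up to isomorphism over $G$, there is only a set of homomorphisms $D\to G$ with $|D|\leq|G|^{\aleph_0}$. For each of them that fails to be an $H$-equivalence for some $H\in\C$, choose one such $H$. Let $A\in\C$ be the free product of the chosen groups.

Each chosen $H$ is a retract of $A$, so $D_AG\to G$ is an $H$-equivalence for all of them. By Proposition \ref{bound} this homomorphism occurs in our set. It must therefore be an $H$-equivalence for every $H\in\C$. As $D_AG\in\ac A\subseteq\C$, it is the co-reflection in $\C$. In particular its image is $S_\C G$.

For every $H\in\C$ it is also the co-reflection in the intermediate class $\ac{A*H}$. By Theorem \ref{cover}, its kernel is central and lies in $\K_H$. Finally, let $E\to S_\C G$ be a central extension whose kernel $K$ lies in all the $\K_H$. Then $H^2(D_AG;K)=H^1(D_AG;K)=0$, so $D_AG\to S_\C G$ has exactly one lift to $E$.
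\end{proof}

\subsection{Comparing the cover and the radical}

The two results of this subsection use the same group. Let $A$ be non-trivial, and choose $w\in A*A$ of infinite order. Let $M$ be the complex of a presentation of $A$ whose relators are non-trivial in the free group. For each relator $r$, replace the corresponding 2-cell by a copy of $B(A*A)$ and a cylinder joining $r$ to $w$. The result is the classifying space of the fundamental group $G_A$ of a tree of groups with infinite cyclic edge groups.

Collapsing each copy of $B(A*A)$ to a point gives a map $BG_A\to M$. The induced epimorphism $G_A\to A$ has a kernel $N$ that is normally generated by the copies of $A*A$. Consequently
$$N\subseteq S_AG_A\qquad\text{and}\qquad T_AG_A=G_A.$$

\begin{proposition}\label{notonto}
Let $A=SL_2(5)$. Then $D_AG_A\to T_AG_A$ is not surjective. Moreover, if $\ac A=\C(B)$, then $\C(B)=\ac B$ but $S_B\neq T_B$.
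\end{proposition}

\begin{proof}
Recall that $H_1A=H_2A=0$ and $H_3A=\Z/120$. Every non-trivial endomorphism of $A$ is an automorphism, since the only proper non-trivial quotient is $A_5$, and $A$ has a single involution.

Let $Y$ be the second Postnikov section of $M$. It can be built without 3-cells, so $H_3Y=0$. Hence no composite $BA\to Y\to BA$ is an equivalence, and every map $BA\to Y$ is trivial on $\pi_1$. It follows that
$$\map_*(BA,Y)\simeq\map_*(BA,K(\pi_2Y,2))\simeq *,$$
so $Y$ is $W$-null. If $H\in\ac A$, every composite $BH\to BG_A\to Y$ is then null, and so every homomorphism $H\to G_A$ lands in $N$.

Thus the image of $D_AG_A$ is $N\neq G_A$, and $S_BG_A\subseteq N$. On the other hand $A\in\C(B)$, which gives $T_BG_A\supseteq T_AG_A=G_A$.
\end{proof}

Lemma 4.10, Proposition 4.17 and Corollary 4.18 of \cite{FR21} therefore do not hold in the generality stated. That paper also asks for an abelian group $A$ with $S_A=T_A$ and $\C(A)\neq\ac A$. There is none.

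\begin{proposition}\label{abelian}
An abelian group $A$ satisfies $S_A=T_A$ if and only if it is trivial or has $\Z$ as a direct summand. In both cases $\C(A)=\ac A$.
\end{proposition}

\begin{proof}
In the two cases mentioned, $\C(A)$ consists of the trivial groups or of all groups, and the assertions are clear. Otherwise $A\neq0$ and $\Hom(A,\Z)=0$. We show that the image $H$ of any homomorphism $A\to G_A$ lies in $N$, so that $S_AG_A\neq T_AG_A$.

Let $H$ act on the Bass--Serre tree. If it had a hyperbolic element, it would act by translations on the axis and map onto $\Z$. So every element of $H$ fixes a vertex. An element of $H\setminus N$ fixes no edge, and hence fixes exactly one vertex. The stabilizer of this vertex is not contained in $N$, so it is free. As $H$ is abelian, it fixes this vertex. Then $H$ is a non-trivial free group, a contradiction.
\end{proof}

\section{Acyclic classes of spaces}

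The aim of this section is the following result, which rules out any analogue of Proposition \ref{bound} for spaces. Fix a prime $p$.

\begin{theorem}\label{spaces}
There is a simply connected space $X$, whose homotopy groups are finite $p$-groups, with the following property. For every rigid family of graphs, indexed by a set or class $I$, there are simply connected spaces $A_\alpha$ and maps $f_\alpha:A_\alpha\to X$ for $\alpha\in I$, and a map $g_J:X\to Y_J$ for every set $J\subseteq I$, such that:
\begin{enumerate}
\item $Y_J$ is $A_\beta$-null for every $\beta\in J$;
\item $g_Jf_\alpha$ is essential for every $\alpha\in I\setminus J$.
\end{enumerate}
\end{theorem}

We first solve the corresponding problem in linear algebra, and then transport the solution to spaces. Throughout the section, $i$ ranges over $1,\dots,9$ and $a$ over $0,\dots,9$.

\subsection{Vector spaces with nine subspaces}

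A \emph{representation} $M$ consists of $\Fp$-vector spaces $M_a$ and linear maps $M_i\to M_0$. As for any quiver, $\Hom(M,N)$ and $\Ext(M,N)$ are the kernel and the cokernel of the map
\begin{equation}\label{d}
\prod_a\Hom(M_a,N_a)\longrightarrow\prod_i\Hom(M_i,N_0)
\end{equation}
that takes the difference of the two composites $M_i\to N_0$. Let $R$ be the representation with $R_0=\Fp$ and $R_i=0$.

Fix a rigid family $(\Delta_\alpha)_{\alpha\in I}$. For a given $\alpha$, write $\mathsf G\Delta_\alpha=(W;W_1,\dots,W_4)$ as in Theorem \ref{embedding}. Let $B=W[[t]]$, which contains $W$ as the constant series. Define $M^\alpha$ by $M^\alpha_0=B\oplus B$ and the following nine subspaces, in this order:
$$B\oplus0,\quad 0\oplus B,\quad\{(b,b)\},\quad\{(b,tb)\},\quad W\oplus0,\quad W_1\oplus0,\ \dots,\ W_4\oplus0.$$
The first four are the classical encoding of an operator by subspaces. A morphism $M^\alpha\to M^\beta$ has the form $\varphi\oplus\varphi$, where $\varphi$ commutes with $t$ and preserves the constants and their four subspaces. Such a $\varphi$ is $t$-adically continuous, so it is determined by its restriction to the constants. Therefore
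\begin{equation}\label{bricks}
\Hom(M^\alpha,M^\alpha)=\Fp,\qquad\Hom(M^\alpha,M^\beta)=0\quad(\alpha\neq\beta).
\end{equation}
The map $\bigoplus_iM_i^\alpha\to M_0^\alpha$ is surjective and not injective. By (\ref{d}),
\begin{equation}\label{R}
\Hom(M^\alpha,R)=0,\qquad\Ext(M^\alpha,R)\neq0.
\end{equation}

Power series were introduced for the sake of the next lemma, which is in the spirit of Chase's lemma on maps from products to sums.

\begin{lemma}\label{baire}
Let $\delta$ be a limit ordinal. Let $(Q^\varepsilon)_{\varepsilon\leq\delta}$ be a continuous chain of representations with $Q^0=0$, such that every $Q^{\varepsilon+1}/Q^\varepsilon$ is isomorphic to some $M^\beta$. Then every morphism $f:M^\alpha\to Q^\delta$ lands in $Q^\varepsilon$ for some $\varepsilon<\delta$.
\end{lemma}

\begin{proof}
Call a representation $Q$ \emph{regular} if its structure maps are injective and
$$Q_0=Q_1\oplus Q_2=Q_1\oplus Q_3=Q_2\oplus Q_3=Q_2\oplus Q_4.$$
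In that case $Q_3$ is the graph of an isomorphism $u:Q_1\to Q_2$, and $Q_4$ is the graph of a map $v:Q_1\to Q_2$. We let $t$ act on $Q_1$ as $u^{-1}v$. This action is natural, and for $M^\beta$ it is the given one. A morphism of regular representations that vanishes at the vertex $1$ is zero. Regularity is preserved by extensions and by unions of chains, so all the quotients $Q^{\varepsilon'}/Q^\varepsilon$ are regular.

The $\Fp[t]$-module $(Q^\delta/Q^\varepsilon)_1$ is filtered by modules of power series, so $t$ is injective on it. Moreover, no non-zero element $x$ of it is divisible by every power of $t$. Indeed, consider the first stage that contains $x$. If $x=t^ny$, then $y$ lies in the same stage, because $t$ is injective on the quotient by that stage. The image of $x$ in the corresponding module of power series would then be non-zero and divisible by every $t^n$, which is impossible.

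Identify $M^\alpha_1$ with $B$, a complete metric group for the $t$-adic topology, and put $B_\varepsilon=B\cap f^{-1}(Q_1^\varepsilon)$. By the previous paragraph, $B_\varepsilon$ is a closed submodule, and $tb\in B_\varepsilon$ implies $b\in B_\varepsilon$.

Suppose that $B_\varepsilon\neq B$ for all $\varepsilon<\delta$. Choose $\varepsilon_0<\varepsilon_1<\cdots$ such that the $B_{\varepsilon_n}$ increase strictly. Their union is $B_\lambda$, where $\lambda=\sup\varepsilon_n\leq\delta$, so it is complete. By Baire's theorem, some $B_{\varepsilon_n}$ is open in $B_\lambda$. It then contains $t^mB_\lambda$ for some $m$, and hence equals $B_\lambda$. This is a contradiction. So $B_\varepsilon=B$ for some $\varepsilon<\delta$, and the composite $M^\alpha\to Q^\delta/Q^\varepsilon$ is zero.
\end{proof}

\begin{proposition}\label{linear}
For every set $J\subseteq I$ there is a representation $N\supseteq R$ such that:
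\begin{enumerate}
\item $\Hom(M^\beta,N)=\Ext(M^\beta,N)=0$ for $\beta\in J$;
\item $\Ext(M^\alpha,R)\to\Ext(M^\alpha,N)$ is injective for $\alpha\notin J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the small object argument. Let $\kappa$ be a regular cardinal larger than $|M^\beta_0|$ for all $\beta\in J$. We build a continuous chain $(N^\varepsilon)$, starting at $R$, in $\kappa$ rounds. At the start of a round, well-order all the extension classes of the $M^\beta$, $\beta\in J$, with coefficients in the current representation. Treat them in turn. If the image of the class in $\Ext(M^\beta,N^\varepsilon)$ is zero, do nothing. Otherwise let
$$0\to N^\varepsilon\to N^{\varepsilon+1}\to M^\beta\to0$$
be the corresponding non-split extension; the class dies in $N^{\varepsilon+1}$. Let $N$ be the union of the chain. By (\ref{d}) and the choice of $\kappa$, every class in $\Ext(M^\beta,N)$ comes from the start of some round, and so it is zero.

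We show by induction that $\Hom(M^\beta,N^\varepsilon)=0$ at every stage, including the last. The initial case is (\ref{R}). At a successor stage, the composite of a morphism $M^\beta\to N^{\varepsilon+1}$ with the projection to $N^{\varepsilon+1}/N^\varepsilon$ is zero or an isomorphism, by (\ref{bricks}). An isomorphism would split the extension, so the morphism lands in $N^\varepsilon$. At a limit stage, Lemma \ref{baire} applied to the chain $(N^\varepsilon/R)$ shows that every morphism lands in an earlier stage. This proves (1).

Let $\alpha\notin J$, and consider the first stage that contains the image of a morphism $M^\alpha\to N/R$. It is not a limit stage, by Lemma \ref{baire}, and not a successor stage, by (\ref{bricks}). Hence $\Hom(M^\alpha,N/R)=0$, and (2) follows from the long exact sequence.
\end{proof}

\subsection{A generic diagram of spaces}

We write $F(-,-)$ for function spectra and $\tau_n$ for the $n$-th Postnikov section of a spectrum. Inside these symbols, a space stands for its reduced suspension spectrum. The $\ell$-th Postnikov section of a space $K$ is written $K[\ell]$.

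We will play Postnikov sections against finite complexes, a device familiar from the applications of Miller's theorem \cite{Mil84,Nei95}. The stable fact we need is due to Lee \cite{Lee92}. We include a derivation from the Segal conjecture.

\begin{lemma}\label{lee}
Let $L$ be a finite spectrum whose homology groups are finite $p$-groups. Let $K$ be a simply connected space with finitely many non-zero homotopy groups, all of them finite $p$-groups. Then $F(K,L)\simeq0$.
\end{lemma}

\begin{proof}
A fibration with $L^*$-acyclic fibre is an $L^*$-isomorphism. Using path fibrations and Postnikov towers, we reduce to $K=K(\Z/p,2)$. This space is the realization of $BV_\bullet$, where $V_\bullet$ is the bar construction on $\Z/p$, with $V_n=(\Z/p)^n$. It suffices to show that $L^s(*)\to L^s(BV_\bullet)$ is a quasi-isomorphism of cosimplicial groups for every $s$.

Let $\varphi:V\to Q$ be a homomorphism of finite elementary abelian $p$-groups. The $(V\times Q)$-set $Q$ defines a finite covering of $BV\times BQ$. By transfer, this gives a stable cohomotopy class, and hence a homomorphism $\sigma_\varphi:L_{-s}(BQ)\to L^s(BV)$ of unreduced groups. These maps are natural in $V$ and compatible with automorphisms of $Q$. If $\varphi':V\to Q'$ is the epimorphism onto the image of $\varphi$, then $\sigma_\varphi$ is the transfer to $BQ'$ followed by $\sigma_{\varphi'}$. The Segal conjecture for $V$ \cite{AGM85,Car84} says that the projections $V\to V/V'$ give an isomorphism
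$$\bigoplus_{V'\leq V}L_{-s}(B(V/V'))\cong L^s(BV).$$
So $L^s(BV)$ has a natural exhaustive filtration by the order of $V/V'$. It starts at $L^s(*)$, and its further quotients are
$$\Z[\Epi(V,Q)]\otimes_{\Aut Q}L_{-s}(BQ),\qquad Q=(\Z/p)^k,\quad k\geq1.$$
Here $\Z[\Epi(V,Q)]$ is the quotient of $\Z[\Hom(V,Q)]$ by the non-surjective homomorphisms.

The complex $\Z[\Hom(V_\bullet,Q)]$ is the cobar complex of the coalgebra $\Z[Q]$, which is a direct sum of copies of the coalgebra $\Z$. Its cohomology is therefore $\Z$ in degree zero, and comes from the trivial homomorphisms. Filtering by the image and using induction on $|Q|$, we see that $\Z[\Epi(V_\bullet,Q)]$ is exact for $Q\neq0$. Its $\Z$-dual is an exact, non-negatively graded chain complex of finitely generated free $\Z[\Aut Q]$-modules, and so is equivariantly contractible. The same then holds for $\Z[\Epi(V_\bullet,Q)]$ itself. Thus all the further quotients of the filtration are exact.
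\end{proof}

\begin{definition}
A \emph{star} $U$ is a diagram of nine maps $U_0\to U_i$ between 2-connected spaces whose homotopy groups (equivalently, reduced homology groups) are finite $p$-groups. Let $C_i$ be the homotopy cofibre of $U_0\to U_i$. The \emph{test pairs} of $U$ are:
$$\text{(a) }(U_i,U_a)\text{ with }a\neq i;\qquad\text{(b) }(U_0,C_i);\qquad\text{(c) }(C_i,U_i).$$
Two stars \emph{agree through degree $\ell$} if their $\ell$-th Postnikov sections are equivalent diagrams.
\end{definition}

\begin{lemma}\label{dense}
Let $U$ be a star, let $\ell\geq3$, and select one of the test pairs. There is a star that agrees with $U$ through degree $\ell$ and whose selected pair $(K,L)$ satisfies $F(K,L)\simeq0$.
\end{lemma}

\begin{proof}
We first make all the spaces finite. The $m$-th stage of a homology decomposition of $U_a$ is a finite complex of dimension at most $m+1$, its reduced homology groups are finite $p$-groups, and it has an $m$-connected map to $U_a$. Take $m=\ell+1$ for $U_0$ and $m=\ell+2$ for the $U_i$. The structure maps lift to these stages for dimensional reasons. So we may assume that all the $U_a$, and hence all the $C_i$, are finite.

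For a pair of type (a), replace $U_i$ by $U_i[\ell]$ and apply Lemma \ref{lee}.

For a pair of type (b), replace $U_0$ by $U_0[\ell]$, and every other space by its homotopy push-out along $U_0\to U_0[\ell]$. The cofibres do not change, so Lemma \ref{lee} applies again.

For a pair of type (c), note that the homotopy fibre $Z$ of $U_0\to U_i$ is simply connected. Take the Moore--Postnikov factorization $U_0\to U_0'\to U_i$ in which the second map has fibre $Z[\ell]$. Replace $U_0$ by $U_0'$, keep $U_i$, and replace the other spaces by their homotopy push-outs along $U_0\to U_0'$. By Lemma \ref{lee}, the fibre of $U_0'\to U_i$ is acyclic for the cohomology theory represented by $\Sigma^\infty U_i$. So this map is an isomorphism for that theory, which is the required vanishing.

In all three cases the maps from the finite star to the new one are $(\ell+1)$-connected, and the reduced homology groups remain finite $p$-groups.
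\end{proof}

\begin{proposition}\label{generic}
There is a star $U$ with $\pi_3U_0=\Z/p$ such that $F(K,L\wedge V)\simeq0$ for every test pair $(K,L)$ and every wedge $V$ of copies of the sphere spectrum.
\end{proposition}

\begin{proof}
For a test pair put $\Gamma_{s,n}=\pi_sF(K,\tau_nL)$. This is a finite p-group, as it is built from subquotients of the groups $\widetilde H^{j-s}(K;\pi_j\Sigma^\infty L)$ with $j\leq n$. Consider the following countably many requirements, one for each test pair and each $(s,n)$:
\begin{equation}\label{task}
\text{there is }m\geq n\text{ such that }\Gamma_{s,m}\to\Gamma_{s,n}\text{ is zero.}
\end{equation}
If $F(K,L)\simeq0$, then the tower of finite groups $(\Gamma_{s,n})_n$ has zero limit by the Milnor sequence, so (\ref{task}) holds. Moreover, for fixed $s,n,m$ the map in (\ref{task}) depends only on a sufficiently high Postnikov section of the star. This is because $U\to U[\ell]$ induces $(\ell+1)$-connected maps on $K$ and $L$.

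Enumerate the requirements. Let $U^0$ be the constant star $K(\Z/p,3)$, and put $\ell_0=3$. Given $U^j$ and $\ell_j$, Lemma \ref{dense} provides a star $U^{j+1}$ that agrees with $U^j$ through degree $\ell_j$ and meets the $j$-th requirement. Choose $\ell_{j+1}>\ell_j$ so large that every star agreeing with $U^{j+1}$ through degree $\ell_{j+1}$ meets it as well. The homotopy limit $U$ of the tower $(U^j[\ell_j])_j$ is a star that agrees with each $U^j$ through degree $\ell_j$. It therefore meets all the requirements.

Since $K$ has finite type and $\tau_nL$ is bounded above,
\begin{equation}\label{coeff}
\pi_sF(K,\tau_nL\wedge V)\cong\pi_sF(K,\tau_nL)\otimes\pi_0V,
\end{equation}
naturally in $V$. By (\ref{task}) these towers are pro-zero, so their $\lim$ and $\lim^1$ vanish. As $L\wedge V$ is the homotopy limit of the spectra $\tau_nL\wedge V$, the result follows.
\end{proof}

\subsection{From representations to spaces}

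Fix a star $U$ as in Proposition \ref{generic}. By a \emph{diagram} $E$ we now mean nine maps of spectra $E_i\to E_0$. The spectrum of maps between two diagrams is
$$\mathbf F(V,E)=\text{fibre of }\ \prod_aF(V_a,E_a)\longrightarrow\prod_iF(V_i,E_0).$$

A \emph{lift} of a representation $M$ is a diagram $V$ of wedges of sphere spectra together with an isomorphism $\pi_0V/p\cong M$. Lifts exist: choose bases of the $M_a$, and lift the structure maps to homomorphisms of free abelian groups. If $V$ is a lift, the map that defines $\mathbf F(V,E)$ induces on $\pi_s$ the difference map
\begin{equation}\label{ds}
\prod_a\Hom(\pi_0V_a,\pi_sE_a)\longrightarrow\prod_i\Hom(\pi_0V_i,\pi_sE_0).
\end{equation}
If $E$ is connective, then $[V,\Sigma E]$ is the cokernel of (\ref{ds}) for $s=0$. Hence, for lifts $V$ of $M$ and $V'$ of $N$, the Hurewicz map induces a natural surjection
$$h:[V,\Sigma V']\longrightarrow[V,\Sigma H\Fp\wedge V']=\Ext(M,N).$$

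For a diagram $V$, let $\Phi V$ be the homotopy push-out of
\begin{equation}\label{Phi}
U_0\wedge V_0\longleftarrow\bigvee_iU_0\wedge V_i\longrightarrow\bigvee_iU_i\wedge V_i,
\end{equation}
with its maps $j_a:U_a\wedge V_a\to\Phi V$. For a spectrum $T$, let $\Psi T$ be the diagram with entries $F(U_a,T)$. Mapping (\ref{Phi}) into $T$ gives an adjunction
$$F(\Phi V,T)\simeq\mathbf F(V,\Psi T).$$
Finally, let $\Xi V$ be the diagram with entries $F(U_0,U_0\wedge V_a)$. There are unit maps $V\to\Psi\Phi V$ and $V\to\Xi V$.

\begin{lemma}\label{unit}
If $V$ is a lift, then $\Psi\Phi V$ and $\Xi V$ are equivalent as diagrams under $V$.
\end{lemma}

\begin{proof}
We give a zigzag $\Xi V\to\Theta\leftarrow\Theta'\to\Psi\Phi V$. At the vertex $i$ it is
$$F(U_0,U_0\wedge V_i)\to F(U_0,U_i\wedge V_i)\leftarrow F(U_i,U_i\wedge V_i)\to F(U_i,\Phi V),$$
and at the vertex $0$ it is
$$F(U_0,U_0\wedge V_0)\to F(U_0,\Phi V)=F(U_0,\Phi V)=F(U_0,\Phi V).$$
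All these maps, and the structure maps of $\Theta$ and $\Theta'$, are induced by $U_0\to U_i$ and the $j_a$. The push-out square makes the first arrow a map of diagrams. It also makes the adjoints of $j_0$ and of the identities of the $U_i\wedge V_i$ into a map $V\to\Theta'$, compatible with both units.

At the vertex $i$, the first map has cofibre $F(U_0,C_i\wedge V_i)$, and the second has fibre $F(C_i,U_i\wedge V_i)$. These vanish by Proposition \ref{generic}, for the pairs (b) and (c). For the third map, apply $F(U_i,-)$ to (\ref{Phi}). By the pairs (a), every summand other than $U_i\wedge V_i$ is sent to zero, so this map is an equivalence too. At the vertex $0$, the cofibre of $j_0$ is $\bigvee_iC_i\wedge V_i$, and the pairs (b) apply again.
\end{proof}

\begin{proposition}\label{transport}
Let $V$ and $V'$ be lifts of $M$ and $N$.
\begin{enumerate}
\item If $\Hom(M,N)=\Ext(M,N)=0$, then $F(\Phi V,\Phi V')\simeq0$.
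\item If $f:V\to\Sigma V'$ satisfies $h(f)\neq0$, then $\Phi f$ is essential.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{unit}, $F(\Phi V,\Phi V')\simeq\mathbf F(V,\Xi V')$. The diagram $\Xi V'$ is the homotopy limit of the diagrams $E^n$ with entries $F(U_0,\tau_nU_0\wedge V'_a)$. As in (\ref{coeff}), we have $\pi_sE^n\cong\Gamma\otimes\pi_0V'$ for a finite $p$-group $\Gamma$.

With these coefficients, both sides of (\ref{ds}) are exact functors of $\Gamma$, because $\pi_0V_a$ and $\pi_0V_a'$ are free. For $\Gamma=\Z/p$ the map is (\ref{d}), which is bijective under the hypothesis of (1). By induction on the order, it is bijective for every finite $p$-group $\Gamma$. Thus $\mathbf F(V,E^n)\simeq0$ for all $n$, and (1) follows.

Suppose now that $\Phi f$ is null. By adjunction and Lemma \ref{unit}, the composite $V\to\Sigma V'\to\Sigma\Xi V'$ is null. Since $U_0$ is 2-connected with $\pi_3U_0=\Z/p$, the unit $S^3\to\Sigma^3H\Fp$ factors through $\Sigma^\infty U_0$. This gives natural maps
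$$F(U_0,U_0\wedge V'_a)\longrightarrow F(S^3,\Sigma^3H\Fp\wedge V_a')\simeq H\Fp\wedge V'_a,$$
and so the Hurewicz map of $V'$ factors through $V'\to\Xi V'$. Hence $h(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
Put $X=\Omega^\infty\Sigma^\infty\Sigma^3U_0$. Let $V^R$ be the lift of $R$ with the sphere spectrum at the vertex $0$ and zero elsewhere, so that $\Phi V^R=\Sigma^\infty U_0$.

Choose a lift $V^\alpha$ of each $M^\alpha$. Every homomorphism of free abelian groups is induced on $H_2$ by a map between wedges of 2-spheres. So $\Sigma^2V^\alpha$ is obtained by applying $\Sigma^\infty$ to a diagram of such wedges. Forming the push-out (\ref{Phi}) in spaces, we obtain a simply connected space $A_\alpha$ with
$$\Sigma^\infty A_\alpha\simeq\Sigma^2\Phi V^\alpha.$$
By (\ref{R}) and the surjectivity of $h$, there is a map $e_\alpha:V^\alpha\to\Sigma V^R$ with $h(e_\alpha)\neq0$. Let $f_\alpha:A_\alpha\to X$ be the adjoint of $\Sigma^2\Phi e_\alpha$.

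Given $J$, take $N$ as in Proposition \ref{linear}, and a lift $V'$ of $N$. The inclusion $R\subseteq N$ is given by a vector of $N_0$, so it lifts to a map $\iota:V^R\to V'$. Put
$$Y_J=\Omega^\infty\Sigma^3\Phi V',\qquad g_J=\Omega^\infty\Sigma^3\Phi\iota.$$
For $\beta\in J$, the first parts of Propositions \ref{linear} and \ref{transport} give
$$\map_*(A_\beta,Y_J)\simeq\Omega^\infty\Sigma F(\Phi V^\beta,\Phi V')\simeq *.$$
For $\alpha\notin J$, the class $h(\Sigma\iota\circ e_\alpha)$ is the image of $h(e_\alpha)$ in $\Ext(M^\alpha,N)$. By the second parts of the same propositions, this class is non-zero and $g_Jf_\alpha$ is essential.
\end{proof}

For a set $J\subseteq I$, write $A_J=\bigvee_{\beta\in J}A_\beta$.

\begin{corollary}\label{large}
In ZFC, the nullifications $P_AX$ of the space $X$ of Theorem \ref{spaces} form a proper class of homotopy types. In particular, the cardinalities of their homotopy groups are unbounded.
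\end{corollary}

\begin{proof}
Otherwise there would be only a set of maps $X\to P_AX$, up to equivalence under $X$. Take a rigid set of graphs whose index set $I$ is larger than this set. The map $g_J$ factors through $X\to P_{A_J}X$. Hence $f_\alpha$ becomes null in $P_{A_J}X$ exactly when $\alpha\in J$. Different subsets $J$ thus give inequivalent maps, a contradiction.
\end{proof}

\section{Closed classes and Vop\v{e}nka's principle}

We can now prove the main theorem.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every acyclic class of spaces is co-reflective.
\item Every closed class of spaces is co-reflective.
\item Every closed class of groups is co-reflective.
\item Every acyclic class of groups is singly-generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1); we argue as in \cite{Cho07,CGR14}. Under Vop\v{e}nka's principle, a full subcategory of a locally presentable category that is stable under filtered colimits is accessible \cite[Theorem 6.6 and Corollary 6.18]{AR94}. This applies to a closed class $\C$ of groups. It also applies to a closed class of pointed simplicial sets, where filtered colimits are homotopy colimits. So every member of $\C$ is a filtered colimit of members of a fixed subset. If $B$ is the coproduct of this subset, then $\C=\C(B)$. This gives (3), (4) and (5), and (3) clearly implies (2).

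Now let $(\Delta_\alpha)_{\alpha\in I}$ be a rigid family indexed by a proper class. We show that (2), (4) and (5) fail. Below, $J$ ranges over the sets contained in $I$.

Take the spaces of Theorem \ref{spaces}, and put $\C=\bigcup_J\ac{A_J}$. Any set of members of $\C$ lies in a single term of this union, so $\C$ is an acyclic class. Suppose that $C\to X$ is a co-reflection. Choose $J$ with $C\in\ac{A_J}$, and $\alpha\notin J$. The composite $C\to X\to Y_J$ is null by Theorem \ref{null}. Since $f_\alpha$ factors through $C$ up to homotopy, $g_Jf_\alpha$ is null. This contradiction shows that (2) fails.

Next let $H_\alpha=\mathsf G\Delta_\alpha$ be the abelian groups of Theorem \ref{embedding}, and let $H_J$ be the free product of the $H_\beta$ with $\beta\in J$. Let $T$ be the value of $\mathsf G$ on the terminal graph. Each $\Hom(H_\alpha,T)$ is infinite cyclic with a preferred generator. These generators define a homomorphism
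$$P_J=\bigoplus_{\beta\in J}H_\beta\longrightarrow T.$$
For $\beta\in J$, the group $\Hom(H_\beta,P_J)$ is infinite cyclic, generated by the inclusion. So $P_J\to T$ is an $H_J$-equivalence. Suppose that $C\to T$ is a co-reflection in the closed class $\bigcup_J\C(H_J)$, say with $C\in\C(H_J)$. Then $C\to T$ factors through $P_J$, and hence so does every homomorphism $H_\alpha\to T$. But $\Hom(H_\alpha,P_J)=0$ for $\alpha\notin J$. So (4) fails.

Finally, a generator of the acyclic class $\bigcup_J\ac{H_J}$ would lie in some $\ac{H_J}$, and this class would then contain every $H_\alpha$. Take $\alpha\notin J$. The groups with no non-trivial homomorphism to $H_\alpha$ form an acyclic class that contains $H_J$ and does not contain $H_\alpha$. So (5) fails.
\end{proof}

\begin{remark}
The counterexample to (2) can be made out of classifying spaces of groups. The Kan--Thurston construction \cite{KT76} assigns to every space, naturally, a homology equivalence from an aspherical space. Apply it to the maps $f_\alpha:A_\alpha\to X$. As the $Y_J$ are infinite loop spaces, properties (1) and (2) of Theorem \ref{spaces} persist. Thus, if Vop\v{e}nka's principle fails, there are a class $\mathcal A$ of groups and a group $G$ such that $BG$ has no co-reflection in the acyclic class generated by the spaces $BA$, $A\in\mathcal A$. By Theorem \ref{groups}, $G$ does have a co-reflection in the acyclic class of groups generated by $\mathcal A$.
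\end{remark}

\end{document}
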